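\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Non-Rascoe partitions and binary quadratic forms]{Rank parity, non-Rascoe partitions and binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b(n)$ count the partitions of $n$ into distinct parts in which the number of parts is not a part. We prove the conjecture of Dixit, Kumar and Srivastava that $4$ divides $b(29k+21)$ whenever $29\nmid k$. More generally, we show that a prime $p\nmid10$ admits such a congruence if and only if $p\equiv21$ or $29\pmod{40}$. For these primes the omitted terms reproduce $b(n)$ modulo $4$, up to the quartic character of $5$ modulo $p$. We also evaluate every even value of $b(n)$ modulo $4$ by means of the forms $x^2\pm8y^2$ and $x^2\pm40y^2$, and deduce that $b(n)$ is almost always divisible by $4$.
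\end{abstract}

\maketitle

\section{Introduction}

Dixit, Kumar and Srivastava \cite{dks} recently uncovered a link between the rank parity of Rogers--Ramanujan partitions and the \emph{non-Rascoe partitions}, that is, the partitions into distinct parts in which the number of parts is not a part. If $b(n)$ is the number of non-Rascoe partitions of $n$, their identity reads \cite[Theorem 1.2]{dks}
\begin{align}\label{gf}
\sum_{n=0}^\infty b(n)q^n=(-q;q)_\infty\sum_{n=0}^\infty\frac{(-1)^nq^{n^2}}{(-q;q)_n},
\end{align}
where
\begin{align*}
(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i),\qquad 0\le n\le\infty.
\end{align*}
The sum on the right of \eqref{gf} counts partitions with gaps at least $2$ according to the parity of the rank. For gaps at least $1$, the corresponding series is Ramanujan's $\sigma(q)$, which Andrews, Dyson and Hickerson \cite{adh} described through the arithmetic of $\Q(\sqrt6)$.

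By \cite[Theorem 1.3]{dks}, $b(n)$ is odd exactly when $40n+1$ is a square. A numerical search led the same authors to a single further congruence \cite[Conjecture 1]{dks}:
\begin{align}\label{conj}
b(29k+21)\equiv0\pmod4\qquad\text{whenever }29\nmid k.
\end{align}
Cuthbertson \cite[Section 5]{cuth} lists \eqref{conj} as unproved and adds a conjecture concerning the multiples of $29$. He also points out the factorization $40(29k+21)+1=29(40k+29)$, which explains what happens modulo $2$.

Our first theorem proves \eqref{conj}, determines the omitted terms, and does the same for one eighth of all primes. We put $b(z)=0$ for $z\notin\Z$. For a prime $p\equiv21,29\pmod{40}$, the sign $(5/p)_4=\pm1$ is defined by $(5/p)_4\equiv5^{(p-1)/4}\pmod p$.

\begin{theorem}\label{main}
Let $p\equiv21$ or $29\pmod{40}$ be prime. For every integer $k$ such that the argument on the left is nonnegative,
\begin{align*}
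b\left(pk+\frac{p^2-1}{40}\right)\equiv\left(\frac5p\right)_4b\left(\frac kp\right)\pmod4.
\end{align*}
\end{theorem}

The first three cases, all modulo $4$, are
\begin{gather*}
b(29k+21)\equiv-b(k/29),\qquad b(61k+93)\equiv-b(k/61),\\
b(101k+255)\equiv b(k/101).
\end{gather*}
In particular, $4\mid b(841m+21)$ if and only if $4\mid b(m)$. This accounts for the list of such $m$ in \cite[Remark 2]{dks}, except that the entries $0$ and $77$ should be deleted from it, since $b(0)=1$ and $b(77)\equiv2\pmod4$.

No other prime behaves in this way.

\begin{theorem}\label{converse}
Let $p\nmid10$ be a prime with $p\not\equiv21,29\pmod{40}$. There are infinitely many $n$ such that $40n+1$ is a squarefree multiple of $p$ and $b(n)\equiv2\pmod4$.
\end{theorem}

Behind both theorems lies an evaluation of $b(n)$ modulo $4$. Throughout the paper, $N$ is either $2$ or $10$. Let $D\equiv1$ or $9\pmod{40}$ be positive and not a square. Set $c_2=4$ and $c_{10}=20/3$, and let $\cE_N(D)$ be the finite set of coprime pairs $(x,y)$, with $x\equiv1\pmod4$ and $y>0$, such that either
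\begin{align*}
x^2+4Ny^2=D,\qquad\text{or else}\qquad x^2-4Ny^2=D\ \text{ and }\ |x|>c_Ny.
\end{align*}
Let $2s_N$ be the number of these pairs, and let $d_N$ be the number of those of the first kind. Finally, for any $D\ge1$, put
\begin{align*}
R(D):=\#\{(x,y)\in\Z^2:\ x^2-40y^2=D,\ x>10y>0\}.
\end{align*}

\begin{theorem}\label{formula}
For $D$ as above, $s_2$, $s_{10}$ and $(d_{10}-d_2)/2$ are integers, and there is a sign $\kappa(D)=\pm1$ with
\begin{align}\label{kappa}
\kappa(D)\equiv\frac{(-1)^{(d_{10}-d_2)/2}}{8^{s_2}\,40^{s_{10}}}\prod_{(x,y)\in\cE_2(D)\cup\cE_{10}(D)}\frac xy\pmod D.
\end{align}
If $D=40n+1$ is not a square, then
\begin{align}\label{formula eqn}
(-1)^{b(n)/2}=(-1)^{R(D)}\prod_{f\ge1,\ f^2\mid D}\kappa(D/f^2).
\end{align}
\end{theorem}

As an illustration, take $n=6$. The relevant representations are
\begin{align*}
241=13^2+8\cdot3^2=21^2-8\cdot5^2=9^2+40\cdot2^2=41^2-40\cdot6^2.
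\end{align*}
Modulo $241$ we have $13\cdot21\cdot9\cdot41\equiv-1$ and $320\cdot3\cdot5\cdot2\cdot6\equiv1$, so $\kappa(241)=-1$. Since $R(241)=0$, the theorem gives $b(6)\equiv2\pmod4$. Indeed, the non-Rascoe partitions of $6$ are $6$ and $5+1$.

The passage from partitions to quadratic forms goes through the divisor sums
\begin{align*}
M_N(D):=\#\{(j,x,k)\in\Z_{>0}^3:\ x^2+4Njk=D\}.
\end{align*}

\begin{theorem}\label{divisor}
Let $D=40n+1$ with $n\ge0$. Put $m=\sqrt D$ if $D$ is a square, and $m=0$ otherwise. Then
\begin{align*}
b(n)\equiv m+2R(D)-M_2(D)-M_{10}(D)\pmod4.
\end{align*}
\end{theorem}

We record one more consequence of these results.

\begin{corollary}\label{density}
If $40n+1$ is represented by none of the forms $x^2\pm8y^2$, $x^2\pm40y^2$, then $4\mid b(n)$. The number of $n\le Y$ with $4\nmid b(n)$ is $O(Y/\sqrt{\log Y})$.
\end{corollary}

Counting triples like those in $M_N(D)$ modulo $2$ by involutions is the idea of the proofs of the two squares theorem by Heath-Brown \cite{hb} and Zagier \cite{zagier}. To reach the modulus $4$, we sort the triples along geodesics and pair each geodesic with its reverse. Geodesics equivalent to their own reverse were studied for the modular group by Sarnak \cite{sarnak}. Each of $M_2(D)$ and $M_{10}(D)$ turns out to involve class numbers and fundamental units, and these cancel in the sum.

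Section \ref{pre} gathers the known results that we use, and Section \ref{secdiv} contains the proof of Theorem \ref{divisor}. Geodesics enter in Section \ref{secgeo}. Theorem \ref{formula} and Corollary \ref{density} are obtained in Section \ref{seceval}, and Theorems \ref{main} and \ref{converse} in Section \ref{seccong}. Two questions are raised in Section \ref{secend}.

\section{Preliminaries}\label{pre}

Two $q$-series identities are needed. The first is \cite[Theorem 1.5(ii)]{dks} combined with \eqref{gf}:
\begin{align}\label{dksrep}
\sum_{n=0}^\infty b(n)q^n=1-\sum_{i=1}^\infty(-1)^iq^{i(5i-1)/2}\,\frac{1+q^{2i}}{1-q^i}\sum_{j=0}^{i-1}\frac{(-1;q)_j}{(q;q)_j}(-q^{-i})^j.
\end{align}
The second is the case $a=b=-1$ of Andrews' identity \cite[Equation (4.6)]{andrews}, in the form given in \cite[Section 3]{dks}:
\begin{align}\label{finite}
(-1)^i\sum_{j=0}^{i}\frac{(-1;q)_j}{(q;q)_j}(-q^{-i})^j
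=\frac{(q;q)_i}{(-q;q)_i}\left(1+2\sum_{j=1}^i\frac{(-q;q)_{j-1}^2(1+q^{2j})}{(q;q)_j^2}q^{-j^2}\right).
\end{align}

Next, let $\Gamma_N\subset\PGL_2(\Q)$ consist of the classes of the integer matrices
\begin{align}\label{al}
\mat{ea_1}{a_2}{Na_3}{ea_4}\quad\text{of determinant }\pm e,\qquad e\mid N,\ e>0,\ a_i\in\Z.
\end{align}
This is the group generated by $\Gamma_0(N)$, its Atkin--Lehner involutions \cite{al} and $\smat{-1}001$. We write $\delta(g)$ for the sign of $\det g$. The group acts on the upper half-plane, an element with $\delta(g)=-1$ being applied to $\bar z$. The image of $\Gamma_0(N)$ has coarea $\pi$ and index $4$ for $N=2$, and coarea $6\pi$ and index $8$ for $N=10$. So $\Gamma_2$ and $\Gamma_{10}$ have coareas $\pi/4$ and $3\pi/4$.

Consider the hyperbolic polygons
\begin{align*}
P_2&:=\left\{0\le\re z\le\tfrac12,\ |z|^2\ge\tfrac12\right\},\\
P_{10}&:=\left\{0\le\re z\le\tfrac12,\ |z|^2\ge\tfrac1{10},\ \left|z-\tfrac12\right|^2\ge\tfrac1{20}\right\}.
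\end{align*}
The finite vertices of $P_2$ are $\mathrm i/\sqrt2$ and $(1+\mathrm i)/2$, with angles $\pi/2$ and $\pi/4$. Those of $P_{10}$ are $\mathrm i/\sqrt{10}$, $(3+\mathrm i)/10$ and $1/2+\mathrm i/\sqrt{20}$, with angles $\pi/2$, $\pi/4$ and $\pi/2$. The areas are therefore $\pi/4$ and $3\pi/4$. The reflections in the sides are
\begin{align*}
A=\mat{-1}001,\quad B=\mat{-1}101,\quad C=\mat01N0,\quad E=\mat5{-2}{10}{-5},
\end{align*}
where $E$ is present only for $N=10$. They lie in $\Gamma_N$.

By the theorem on groups generated by reflections in the sides of such a polygon \cite[Section 7.1]{rat}, they generate a Coxeter group with fundamental domain $P_N$. Comparing areas, this group is $\Gamma_N$. Consequently $\Gamma_N$ permutes the tiles $gP_N$ simply transitively, and every reflection in $\Gamma_N$ is conjugate to a generator. The stabilizer of a point of $P_N$ is generated by the reflections in the sides through that point. Since $P_N$ has one ideal vertex, $\Gamma_N$ is transitive on $\Q\cup\{\infty\}$.

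All the angles are even submultiples of $\pi$, so there is a character $\chi:\Gamma_N\to\{\pm1\}$ with $\chi(A)=-1$ and $\chi=1$ on the other generators. We call the images of the imaginary axis under $\Gamma_N$ the \emph{marked lines}. A generic path from one tile to another spells a word in the generators, and it crosses a marked line exactly at each letter $A$. Hence, for any tile $P$,
\begin{align}\label{sep}
\chi(g)=(-1)^{\#\{\text{marked lines separating }P\text{ from }gP\}}.
\end{align}

Lastly, Theorem \ref{converse} uses the following form of Hecke's equidistribution theorem \cite{hecke}. If $F$ is a quadratic field, then every open sector at the origin of the plane $F\otimes\mathbb R$ contains integers $\varpi\equiv1\pmod{40}$ of $F$ whose norms, in absolute value, are arbitrarily large primes.

\section{Non-Rascoe partitions and divisor sums}\label{secdiv}

Congruences between series are taken in $\Z((q))$.

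\begin{lemma}\label{series}
Put $K_i:=\sum_{j=1}^i\left(\frac{q^j}{1-q^j}+q^{-j^2}\right)$. Then, modulo $4$,
\begin{align*}
\sum_{n=0}^\infty b(n)q^n\equiv1+\sum_{i=1}^\infty\left\{q^{i(5i-1)/2}(2K_{i-1}-1)+q^{i(5i+1)/2}(2K_i+1)\right\}.
\end{align*}
\end{lemma}

\begin{proof}
We have $(-q;q)_{j-1}^2(1+q^{2j})\equiv(q;q)_j^2\pmod2$ and
\begin{align*}
\frac{(q;q)_i}{(-q;q)_i}=\prod_{j=1}^i\left(1-\frac{2q^j}{1+q^j}\right)\equiv1+2\sum_{j=1}^i\frac{q^j}{1-q^j}\pmod4.
\end{align*}
So the right side of \eqref{finite} is $1+2K_i$ modulo $4$. The term $j=i$ on its left side is $2q^{-i^2}/(1-q^i)$ modulo $4$. Thus the $i$th term of \eqref{dksrep}, with the minus sign in front, is congruent to $q^{i(5i-1)/2}$ times
\begin{align*}
&-\left(1+q^i+\frac{2q^{2i}}{1-q^i}\right)\left(1+2K_i+\frac{2q^{-i^2}}{1-q^i}\right)\\
&\qquad\equiv-1-q^i+\frac{2q^{2i}}{1-q^i}+2(1+q^i)K_i+2q^{-i^2}\\
&\qquad\equiv(2K_{i-1}-1)+q^i(2K_i+1)\pmod4.
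\end{align*}
The last step uses $K_i=K_{i-1}+q^i/(1-q^i)+q^{-i^2}$.
\end{proof}

Let $S(D)$ be the number of triples counted by $M_{10}(D)$ that satisfy $x<10j$.

\begin{lemma}\label{compare}
Let $D\equiv1\pmod{40}$ be positive. Put $i=0$ if $D$ is not a square, and otherwise define $i\ge0$ by $\sqrt D=10i\pm1$. Then
\begin{align*}
M_2(D)-M_{10}(D)\equiv2S(D)+2i\pmod4.
\end{align*}
\end{lemma}

\begin{proof}
There are $2M_2(D)$ triples $(j,y,k)$ with $j,k>0$, $y\in\Z$ and $y^2+8jk=D$. For each of them, the quadratic $2jz^2+yz-k$ has discriminant $1$ modulo $5$, so it has exactly two zeros in $\mathbb P^1(\mathbb F_5)$. Each of $0$ and $\infty$ is a zero for $2M_{10}(D)$ triples. Let $U$ be the number of triples for which $1$ is a zero. The maps $y\mapsto-y$ and $j\leftrightarrow k$ act on the zeros by $z\mapsto-z$ and $z\mapsto-1/(2z)$, so each of $1,2,3,4$ is a zero for $U$ triples. Counting the zeros in two ways gives
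\begin{align}\label{U}
M_2(D)-M_{10}(D)=U.
\end{align}

Now consider the integer polynomials $Q(z)=az^2+xz-u$ with
\begin{align*}
x^2+4au=D,\qquad5\mid a,\qquad Q(0)<0<Q(1),
\end{align*}
and let $G(a)$ be the number of them with a given $a$. Put $v=Q(1)$ and $y=x-2u$. Then $y^2+4uv=D$ and $a=v-u-y$. Taking $(u,v)=(2j,k)$, we see that $U$ counts the polynomials with $u$ even.

Since $D\equiv1\pmod8$, $y$ is odd and $uv$ is even. So $u$ and $v$ are both even when $a$ is odd, and exactly one of them is even when $a$ is even. The involution $Q(z)\mapsto-Q(1-z)$ interchanges $u$ and $v$ and changes the sign of $a$. Therefore
\begin{align}\label{UG}
U=2\sum_{a=5,15,25,\dots}G(a)+\sum_{a=10,20,30,\dots}G(a)+\frac12G(0).
\end{align}

Fix a positive multiple $a$ of $5$, and sort all polynomials with leading coefficient $a$ and discriminant $D$ into classes under $z\mapsto z+1$. As $5\nmid x$, each class has exactly one member with $|x|<a$, and this member takes its least value on $\Z$ at $0$. If that value is negative, the class has exactly one member with $Q(0)<0\le Q(1)$. Otherwise it has none. Hence $G(a)=W(a)-Z(a)$, where
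\begin{align*}
W(a):=\#\{x\in\Z:\ |x|<a,\ x^2<D,\ 4a\mid D-x^2\}
\end{align*}
and $Z(a)$ counts the polynomials with $Q(0)<0=Q(1)$. The symmetry $x\mapsto-x$ shows that $W(a)$ is even and that $\sum_{10\mid a}W(a)=2S(D)$.

If $D$ is not a square, then $Z(a)=G(0)=0$, and \eqref{UG} gives $U\equiv2S(D)\pmod4$. Suppose that $D=m^2$ with $m=10i\pm1>0$. A polynomial counted by $Z(a)$ is $(z-1)(az+u)$ with $a+u=m$, so $Z(a)$ is $1$ for $a<m$ and $0$ otherwise. Also $G(0)=m-1$. For either sign,
\begin{align*}
U\equiv2S(D)-2i-\left\lfloor\frac m{10}\right\rfloor+\frac{m-1}2=2S(D)+2i\pmod4.
\end{align*}
In view of \eqref{U}, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisor}]
The positive integers $x$ with $x^2\equiv1\pmod{40}$ are those of the form $10i\pm1$, and $(x^2-1)/40=i(5i\pm1)/2$. In Lemma \ref{series} this exponent is accompanied by $K_{\lfloor x/10\rfloor}$. The terms $q^j/(1-q^j)$ therefore count the positive solutions of $x^2+40jk=D$ with $x>10j$, and the terms $q^{-j^2}$ give $R(D)$. Hence
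\begin{align*}
b(n)\equiv\theta+2\bigl(M_{10}(D)-S(D)\bigr)+2R(D)\pmod4,
\end{align*}
where $\theta=\pm1$ if $\sqrt D=10i\pm1$, and $\theta=0$ if $D$ is not a square. Eliminate $2S(D)$ by Lemma \ref{compare}. Since $\theta+2i\equiv m\pmod4$, the theorem follows.
\end{proof}

\section{Divisor sums and geodesics}\label{secgeo}

Let $M_N^*(D)$ be the number of triples counted by $M_N(D)$ with $\gcd(j,x,k)=1$. Then
\begin{align}\label{primitive}
M_N(D)=\sum_{f^2\mid D}M_N^*(D/f^2).
\end{align}
In this section $D>1$ and $D\equiv1$ or $9\pmod{40}$. The congruence condition is inherited by each $D/f^2$.

Let $V_N(D)$ be the set of matrices
\begin{align*}
X=[j,x,k]:=\mat{-x}{2k}{2Nj}{x},\qquad x^2+4Njk=D,\quad\gcd(j,x,k)=1,
\end{align*}
with $j,x,k\in\Z$. Here $X^2=DI$, and $x$ is prime to $N$. The fixed points of $X$ on $\mathbb R\cup\{\infty\}$ are joined by the geodesic
\begin{align}\label{geo}
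L_X:\quad Nj|z|^2+x\re z-k=0.
\end{align}
We direct $L_X$ towards the fixed point that belongs to the eigenvalue $+\sqrt D$. The directed geodesic determines $X$, and $L_{-X}$ is $L_X$ reversed.

Conjugation by the generators of $\Gamma_N$ has the following effect on $[j,x,k]$:
\begin{align}\label{action}
\begin{aligned}
A&:\ [-j,\ x,\ -k],\\
B&:\ [-j,\ x+2Nj,\ x+Nj-k],\\
C&:\ [k,\ -x,\ j],\\
E&:\ [2k-x-5j,\ 9x+40j-20k,\ 2x+8j-5k].
\end{aligned}
\end{align}
So $\Gamma_N$ acts on $V_N(D)$, and $L_{gXg^{-1}}=gL_X$. We call the orbits \emph{classes}.

Put $\varepsilon(X):=(-1)^{j+k+(x-1)/2}$. By \eqref{action}, $A$ preserves $\varepsilon$ and every other generator changes its sign. Each generator has $\delta=-1$, so
\begin{align}\label{chi}
\chi(g)=\delta(g)\,\varepsilon(X)\,\varepsilon(gXg^{-1})\quad(g\in\Gamma_N).
\end{align}
Note also that $\varepsilon(-X)=-\varepsilon(X)$.

We call the class of $X$ \emph{reversible} if it contains $-X$. An element of $\Gamma_N$ that carries $X$ to $-X$ fixes exactly one point of $L_X$, and such a point is a \emph{turning point} of $X$.

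\begin{lemma}\label{turning}
No $L_X$ is the mirror of a reflection in $\Gamma_N$. If $z\in P_N$ is a turning point of $X=[j,x,k]$, then either $z=\mathrm i/\sqrt N$ and $k=j$, or $z$ is an inner point of the side on $N|z|^2=1$ and $k=-j$. In particular, if a reversible class exists, then $D=x^2\pm4Ny^2$ with $\gcd(x,y)=1$.
\end{lemma}

\begin{proof}
If $L_X$ were a mirror, some conjugate of $X$ would be fixed by a generator. By \eqref{action}, a matrix fixed by $B$, $C$ or $E$ has $x$ even. A matrix fixed by $A$ has $j=k=0$, and then $D=1$. Both are excluded.

At the vertex $(1+\mathrm i)/2$ of $P_2$, the left side of \eqref{geo} is $j+x/2-k$. At the vertices $(3+\mathrm i)/10$ and $1/2+\mathrm i/\sqrt{20}$ of $P_{10}$, it is $j+3x/10-k$ and $3j+x/2-k$. None of these vanishes, since $x$ is odd. The remaining vertex $\mathrm i/\sqrt N$ lies on $L_X$ exactly when $k=j$.

A turning point in $P_N$ that is not a vertex is an inner point of a side, and the reflection in that side sends $X$ to $-X$. For $A$, $B$ and $E$ this again makes $x$ even. For $C$ it says that $k=-j$.
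\end{proof}

Let $\lambda(X)$ be the number of marked lines crossed by $L_X$, counted modulo the stabilizer of $X$ in $\Gamma_N$. It depends only on the class of $X$, and $\lambda(-X)=\lambda(X)$.

\begin{lemma}\label{crossing}
We have $M_N^*(D)=\sum\lambda(X)$, where $X$ runs over the classes in $V_N(D)$.
\end{lemma}

\begin{proof}
The sum counts the $\Gamma_N$-orbits of pairs consisting of a matrix $X$ and a marked line crossed by $L_X$. We may move the line to the imaginary axis, which $L_X$ crosses exactly when $jk>0$. By \eqref{al}, the only diagonal elements of $\Gamma_N$ are $1$ and $A$, so the stabilizer of the axis is $\{1,A,C,AC\}$. By \eqref{action}, each of its orbits on the matrices with $jk>0$ has exactly one member with $j,x,k>0$.
\end{proof}

The next lemma ties the two values of $N$ together. Its first part is a variant of the classification of forms in Gross, Kohnen and Zagier \cite[Section I.1]{gkz}. Its last part parallels the classical relation between the norm of a fundamental unit and the period of a continued fraction.

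\begin{lemma}\label{classes}
Suppose that $D$ is not a square. Let $(t,u)$ be the least positive solution of $t^2-Du^2=\pm1$, and write $t^2-Du^2=(-1)^\eta$ with $\eta\in\{0,1\}$. The number $h$ of classes in $V_N(D)$ is finite and is the same for $N=2$ and $N=10$. For each $X\in V_N(D)$, the stabilizer of $X$ is generated by $tI+uX$, and $\lambda(X)\equiv\eta\pmod2$.
\end{lemma}

\begin{proof}
Let $V$ be the set of matrices $X=\smat{-x}{2k}{2a}{x}$ with $a,x,k$ coprime integers and $x^2+4ak=D$. These correspond to the primitive binary forms of discriminant $D$, so $\PGL_2(\Z)$ has a finite number $h$ of orbits on $V$. The integer matrices commuting with $X$ form the order $\Z[(I+X)/2]$. As $D\equiv1\pmod8$, its units lie in $\Z[X]$. So $tI+uX$ generates the stabilizer of $X$ in $\PGL_2(\Z)$.

Fix $\beta$ with $\beta^2\equiv D\pmod{4N}$, and let $V'\subset V_N(D)$ be defined by $x\equiv\beta\pmod{2N}$. Let $\Gamma'$ be the subgroup of $\Gamma_N$ on which $e=1$ in \eqref{al}. The generators $A,B,C,E$ multiply $x$ by $1,1,-1,9$ modulo $2N$, and they have $e=1,1,N,5$. Hence $\Gamma_N$ permutes the possible residues of $x$ transitively, and the stabilizer of each residue is $\Gamma'$. The classes thus correspond to the $\Gamma'$-orbits on $V'$, with unchanged stabilizers.

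Let $X\in V$, and let $\ell\mid N$ be prime. Modulo $\ell$, the integer matrix $(X+\beta I)/2$ has determinant $0$ and trace $\beta\ne0$, so its kernel is a line. Its first column shows that $X\in V'$ exactly when this line is spanned by $(1,0)^T$ for every $\ell\mid N$. The group $\PGL_2(\Z)$ is transitive on $\prod_{\ell\mid N}\mathbb P^1(\mathbb F_\ell)$, and $\Gamma'$ is the stabilizer of this choice of lines. So the $\Gamma'$-orbits on $V'$ correspond to the $\PGL_2(\Z)$-orbits on $V$, again with unchanged stabilizers.

Finally, let $g=tI+uX$, and let $z\in L_X$ be an interior point of a tile. Then $\lambda(X)$ is the number of marked lines separating $z$ from $gz$. By \eqref{sep} and \eqref{chi}, $(-1)^{\lambda(X)}=\chi(g)=\delta(g)=(-1)^\eta$.
\end{proof}

\section{An evaluation of $b(n)$ modulo $4$}\label{seceval}

In this section $D\equiv1$ or $9\pmod{40}$ is not a square, and $h,t,u,\eta$ are as in Lemma \ref{classes}.

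\begin{lemma}\label{ends}
The set $\cE_N(D)$ splits into two-element subsets, one for each reversible class. If $\{(x_1,y_1),(x_2,y_2)\}$ belongs to the class of $X$, and $d$ of these two pairs are of the first kind, then $\lambda(X)=d+2l$ for an integer $l$ satisfying
\begin{align}\label{endcong}
\frac{x_1x_2}{4Ny_1y_2}\equiv(-1)^l\,t\pmod D.
\end{align}
\end{lemma}

\begin{proof}
Consider the pairs $(X,z)$ in which $z$ is a turning point of $X$. Since $L_X$ is not a mirror, each $\Gamma_N$-orbit of such pairs has exactly one member for which $L_X$ enters the interior of $P_N$ immediately after $z$. By Lemma \ref{turning}, this member has $X=[j,x',\pm j]$, and \eqref{geo} becomes
\begin{align*}
N|z|^2\mp1=-\frac{x'}{j}\re z.
\end{align*}
The geodesic runs to the right exactly when $j>0$. So it enters $P_N$ from $z$ exactly when $j>0$, $x'<0$ and, for the lower sign, $\re z=2j/|x'|$ is less than $1/2$ (if $N=2$) or $3/10$ (if $N=10$). The last condition is $|x'|>c_Nj$. The orbits therefore correspond to the pairs $(x,y)\in\cE_N(D)$ through
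\begin{align}\label{XJ}
X=[y,-|x|,\pm y],\qquad J=\mat0{\mp1}N0,\qquad x^2\pm4Ny^2=D.
\end{align}
Here $J$ is the element of $\Gamma_N$ that fixes $z$ and satisfies $JXJ^{-1}=-X$.

For a reversible class, the elements carrying $X$ to $\pm X$ act faithfully on $L_X$ as an infinite dihedral group. The turning points form two orbits under the stabilizer of $X$, and any two consecutive turning points represent them. This gives the required splitting.

Let $X_1,J_1$ and $X_2,J_2$ be attached by \eqref{XJ} to the two pairs of one class. Follow $L_{X_1}$ from its turning point $z_1$ on the boundary of $P_N$ to the next turning point $z_2$. Let $gP_N$ be the tile traversed just before $z_2$. The pairs $(X_1,z_2)$ and $(-X_1,z_2)$ lie in one orbit, so
\begin{align}\label{conjX}
gX_2g^{-1}=-X_1.
\end{align}
Let $l$ be the number of marked lines crossed strictly between $z_1$ and $z_2$. A turning point of the first kind lies on exactly one marked line, and one of the second kind lies on none. A period of $L_{X_1}$ consists of the segment from $z_1$ to $z_2$ and its reversed copy, so $\lambda(X_1)=d+2l$. By \eqref{sep}, \eqref{chi} and \eqref{conjX},
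\begin{align}\label{lpar}
(-1)^l=\chi(g)=-\delta(g)\,\varepsilon(X_1)\,\varepsilon(X_2).
\end{align}

The product of the reversals at $z_1$ and $z_2$ generates the stabilizer of $X_1$. By Lemma \ref{classes} and a comparison of determinants, the matrix $J_1gJ_2g^{-1}$ is $N(tI\pm uX_1)$ up to an overall sign. We claim that
\begin{align}\label{product}
J_1\,gJ_2g^{-1}=-\delta(g)\,N\,(tI\pm uX_1).
\end{align}
With $J':=\delta(g)\,gJ_2g^{-1}$, the claim says that $J_1J'$ has negative trace. For a real matrix $J=\smat\alpha\beta\gamma{-\alpha}$, put
\begin{align*}
\phi_J(z):=\frac{\gamma|z|^2-2\alpha\re z-\beta}{\im z}.
\end{align*}
Checking translations, dilations, $z\mapsto-1/z$ and $A$, one finds that $\phi_{g'Jg'^{-1}}(g'z)=\delta(g')\phi_J(z)$ for every real invertible $g'$. For the matrices in \eqref{XJ}, $\phi_J(z)=(N|z|^2\pm1)/\im z$, which is positive inside $P_N$. So, along $L_{X_1}$, the function $\phi_{J_1}$ is positive just after $z_1$, and $\phi_{J'}$ is positive just before $z_2$.

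Conjugate by a real matrix of positive determinant so that $L_{X_1}$ becomes the imaginary axis, directed upwards. Then $z_1=\mathrm iw_1$ and $z_2=\mathrm iw_2$ with $w_1<w_2$. The matrices $J_1$ and $J'$ anticommute with the diagonal matrix $X_1$, so they become $\smat0{\beta_1}{\gamma_1}0$ and $\smat0{\beta_2}{\gamma_2}0$, where $|\beta_\nu/\gamma_\nu|=w_\nu^2$ for $\nu=1,2$. At $\mathrm iw$ the two functions equal $\gamma_\nu w-\beta_\nu/w$, which can vanish only at $w=w_\nu$. Letting $w\to\infty$ in the first and $w\to0$ in the second gives $\gamma_1>0$ and $\beta_2<0$. Since $w_1<w_2$, we have $|\beta_1\gamma_2|<|\gamma_1\beta_2|$. The trace $\beta_1\gamma_2+\gamma_1\beta_2$ is thus negative, and \eqref{product} holds.

Now reduce modulo $D$, noting that $2Ny_1y_2$ and $\det g$ are prime to $D$. The kernel of $X_\nu$ is spanned by $(|x_\nu|,2Ny_\nu)^T$, and $J_\nu$ multiplies this vector by $|x_\nu|/(2y_\nu)$. By \eqref{conjX}, $g$ maps the kernel of $X_2$ onto that of $X_1$. Applying \eqref{product} to the kernel of $X_1$ gives
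\begin{align*}
\frac{|x_1x_2|}{4y_1y_2}\equiv-\delta(g)\,Nt\pmod D.
\end{align*}
As $x_\nu\equiv1\pmod4$, we have $\varepsilon(X_\nu)|x_\nu|=-x_\nu$. Multiplying by $\varepsilon(X_1)\varepsilon(X_2)$ and using \eqref{lpar}, we obtain \eqref{endcong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Lemma \ref{ends}, $s_N$ is the number of reversible classes. The other $h-s_N$ classes fall into pairs under $X\mapsto-X$, and by Lemma \ref{classes} each pair contributes $2\eta$ modulo $4$ to the sum in Lemma \ref{crossing}. Let $l_N$ be the sum of the integers $l$ of Lemma \ref{ends}. Then
\begin{align}\label{MN}
M_N^*(D)\equiv\eta(h-s_N)+d_N+2l_N\pmod4.
\end{align}
Also $d\equiv\lambda(X)\equiv\eta\pmod2$ for each reversible class. Therefore
\begin{align}\label{parities}
s_2\equiv s_{10}\equiv h\pmod2,\qquad d_2\equiv d_{10}\equiv\eta h\pmod2.
\end{align}

Multiply \eqref{endcong} over all reversible classes for both values of $N$. Since $t^2\equiv(-1)^\eta\pmod D$, this gives
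\begin{align*}
\frac1{8^{s_2}\,40^{s_{10}}}\prod_{(x,y)\in\cE_2(D)\cup\cE_{10}(D)}\frac xy\equiv(-1)^{l_2+l_{10}+\eta(s_2+s_{10})/2}\pmod D.
\end{align*}
So \eqref{kappa} does define a sign. On the other hand, \eqref{MN} and \eqref{parities} yield
\begin{align*}
\frac{M_2^*(D)+M_{10}^*(D)}2&\equiv\eta h+\frac{d_2+d_{10}}2+l_2+l_{10}+\eta\,\frac{s_2+s_{10}}2\\
&\equiv\frac{d_{10}-d_2}2+l_2+l_{10}+\eta\,\frac{s_2+s_{10}}2\pmod2.
\end{align*}
The last two displays show that
\begin{align}\label{Mkappa}
(-1)^{(M_2^*(D)+M_{10}^*(D))/2}=\kappa(D).
\end{align}
Equation \eqref{formula eqn} follows from Theorem \ref{divisor}, \eqref{primitive} and \eqref{Mkappa}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Under the hypothesis, $D=40n+1$ is not a square, $R(D)=0$, and every $\cE_N(D/f^2)$ is empty. So $4\mid b(n)$ by Theorem \ref{formula}. By the theorem of Landau and Bernays \cite{bernays}, a binary form of nonsquare discriminant represents $O(Y/\sqrt{\log Y})$ positive integers up to $Y$. This gives the second assertion.
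\end{proof}

\section{Congruences in arithmetic progressions}\label{seccong}

If $p\equiv21$ or $29\pmod{40}$ is prime, then $-1$ and $5$ are squares modulo $p$ and $2$ is not. So none of $\pm2,\pm10$ is a square, and
\begin{align}\label{inert}
p\mid x^2\pm4Ny^2\quad\Longrightarrow\quad p\mid x\ \text{ and }\ p\mid y.
\end{align}
For square discriminants we need a substitute for \eqref{Mkappa}. It is the source of the quartic character.

\begin{lemma}\label{square}
Let $\mu>0$ be prime to $10$ and divisible by a prime $p\equiv21,29\pmod{40}$. Then $M_2^*(\mu^2)$ and $M_{10}^*(\mu^2)$ are even, and, with $\varphi$ denoting Euler's function,
\begin{align*}
(-1)^{(M_2^*(\mu^2)+M_{10}^*(\mu^2))/2}\equiv5^{\varphi(\mu)/4}\pmod\mu.
\end{align*}
\end{lemma}

\begin{proof}
For $X\in V_N(\mu^2)$ both ends of $L_X$ lie in $\Q\cup\{\infty\}$, and we may move the forward end to $\infty$. The stabilizer of $\infty$ acts on $\mathbb R$ by the maps $z\mapsto\pm z+a$ with $a\in\Z$. So each class contains exactly one of the matrices
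\begin{align*}
X_r:=[0,-\mu,-r],\qquad r\in H:=\{r:\ 0<r<\mu/2,\ \gcd(r,\mu)=1\}.
\end{align*}
The geodesic of $X_r$ runs from $r/\mu$ to $\infty$, and the stabilizer of $X_r$ is trivial.

By Lemma \ref{turning} and \eqref{inert}, no class is reversible. Hence $H$ splits into $\varphi(\mu)/4$ pairs $\{r,r'\}$ such that $g(-X_r)g^{-1}=X_{r'}$ for some $g\in\Gamma_N$. This $g$ sends $\infty$ to $r'/\mu$ and $r/\mu$ to $\infty$. In the notation of \eqref{al},
\begin{align*}
ea_1a_4-(N/e)a_2a_3=\delta(g),
\end{align*}
so the fraction $g(\infty)=a_1/((N/e)a_3)$ is in lowest terms. As $\mu$ is prime to $N$, we must have $e=N$. We may then take $a_1=r'$, $a_3=\mu$ and $a_4=-r$. It follows that $Nrr'\equiv-\delta(g)\pmod\mu$.

The geodesic of $X_r$ begins inside $g^{-1}P_N$ and ends inside $P_N$. By \eqref{sep} and \eqref{chi},
\begin{align*}
(-1)^{\lambda(X_r)}=\chi(g)=-\delta(g)(-1)^{r+r'}\equiv N(-1)^{r+r'}rr'\pmod\mu.
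\end{align*}
The pair $\{r,r'\}$ contributes $2\lambda(X_r)$ to the sum in Lemma \ref{crossing}. So $M_N^*(\mu^2)$ is even, and
\begin{align*}
(-1)^{M_N^*(\mu^2)/2}\equiv N^{\varphi(\mu)/4}\prod_{r\in H}(-1)^rr\pmod\mu.
\end{align*}
Dividing the case $N=10$ by the case $N=2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=pk+(p^2-1)/40$ and $D=40n+1=p(40k+p)$. Then $p^2\mid D$ exactly when $p\mid k$, and in that case $D/p^2=40(k/p)+1$.

Compare Theorem \ref{divisor} for $D$ and for $D/p^2$, reading every term for $D/p^2$ as zero when $p\nmid k$. By \eqref{inert}, $R(D)=R(D/p^2)$. The two values of $m$ agree modulo $4$, because $p\equiv1\pmod4$. The terms of \eqref{primitive} with $p\mid f$ add up to $M_N(D/p^2)$. Consequently
\begin{align}\label{difference}
b(k/p)-b(n)\equiv\sum_{f^2\mid D,\ p\nmid f}\bigl(M_2^*(D/f^2)+M_{10}^*(D/f^2)\bigr)\pmod4.
\end{align}
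Each $D/f^2$ in this sum is a multiple of $p$.

Suppose that $D$ is not a square. By \eqref{inert}, the sets $\cE_N(D/f^2)$ are empty, so \eqref{Mkappa} shows that every term of \eqref{difference} is divisible by $4$. By Lemma \ref{series}, $b(k/p)$ is even, so the sign in the theorem is immaterial.

Suppose that $D=m^2$ with $m>0$, and let $p^a$ be the exact power of $p$ in $m$. Then $D/f^2=(p^a\mu')^2$, where $\mu'$ runs over the divisors of $m/p^a$. Reading Lemma \ref{square} modulo $p$, the term belonging to $\mu'$ is $0$ or $2$ modulo $4$ according as
\begin{align*}
(5/p)_4^{\,p^{a-1}\varphi(\mu')}
\end{align*}
is $1$ or $-1$. As $\mu'$ is odd, the exponent is odd only for $\mu'=1$. So the right side of \eqref{difference} is $1-(5/p)_4$ modulo $4$. By Lemma \ref{series}, $b(k/p)$ is now odd, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If $2$, $-2$ and $-10$ were all nonsquares modulo $p$, we would have $p\equiv21$ or $29\pmod{40}$. So $p$ splits in $F=\Q(\sqrt\Delta)$ for some $\Delta\in\{2,-2,-10\}$. The splitting of a prime in the four fields $\Q(\sqrt{\pm2})$, $\Q(\sqrt{\pm10})$ is given by four distinct characters modulo $40$. By Dirichlet's theorem, there is a squarefree multiple $D_0\equiv1\pmod{40}$ of $p$ such that all its prime factors split in $F$, while each of the other three fields has an inert prime dividing $D_0$.

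Every ideal of $F$ whose norm is $1$ modulo $40$ has a generator of positive norm. For $\Delta=\pm2$, the class number is $1$, and $1+\sqrt2$ has norm $-1$. For $\Delta=-10$, the norms of nonprincipal ideals are values of $2x^2+5y^2$, and these are never $1$ modulo $5$. Reduction modulo $8$ shows that such a generator has the form $x+2y\sqrt\Delta$ with $x$ odd. Call it \emph{reduced} if $x\equiv1\pmod4$ and, in the case $\Delta=2$, also $|x|>4|y|$. The last inequality says that the ratio of the generator to its conjugate lies between $(3+2\sqrt2)^{-1}$ and $3+2\sqrt2$. The units of norm $1$ are $\pm1$ for $\Delta<0$, and $\pm(3+2\sqrt2)^a$ for $\Delta=2$. So each of these ideals has exactly one reduced generator.

Let $\varpi\equiv1\pmod{40}$ be an integer of $F$ whose norm is a prime $r\nmid D_0$, and put $40n+1=D=D_0r$. Of our four forms, only $x^2-4\Delta y^2$ represents $D$. In particular $R(D)=0$, and $(-1)^{b(n)/2}=\kappa(D)$.

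Up to conjugation, the ideals of norm $D$ are the ideals $\varpi\mathfrak a$, where $\mathfrak a$ runs over the ideals of norm $D_0$. Let $x_{\mathfrak a}+2y_{\mathfrak a}\sqrt\Delta$ be the reduced generator of $\varpi\mathfrak a$. The pairs in \eqref{kappa} are then the pairs $(x_{\mathfrak a},|y_{\mathfrak a}|)$. The numbers $s_N$ and $d_N$ do not depend on $\varpi$. Neither does $x_{\mathfrak a}/y_{\mathfrak a}$ modulo $p$, since it is congruent to $-2\sqrt\Delta$ modulo the prime above $p$ that divides $\mathfrak a$. Reading \eqref{kappa} modulo $p$, we get
\begin{align}\label{signs}
(-1)^{b(n)/2}=c\prod_{\mathfrak a}\operatorname{sgn}y_{\mathfrak a},
\end{align}
with a sign $c$ independent of $\varpi$.

Fix the reduced generator $\alpha_0$ of one ideal of norm $D_0$. For each $\mathfrak a$, let $\alpha$ be the generator of $\mathfrak a$ for which $\alpha\bar\alpha_0$ is reduced. Its rational part is $1$ modulo $4$, and $\alpha=\alpha_0$ when $\mathfrak a=(\alpha_0)$. Restrict $\varpi$ to a sufficiently narrow sector around the ray through $\bar\alpha_0$. Then $\alpha\varpi$ is the reduced generator of $\varpi\mathfrak a$ for every $\mathfrak a$.

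If $\mathfrak a\ne(\alpha_0)$, then $\alpha\bar\alpha_0$ is irrational, so $y_{\mathfrak a}$ has constant sign on a narrow enough sector. If $\mathfrak a=(\alpha_0)$, then $\alpha\bar\alpha_0=D_0$, and $y_{\mathfrak a}$ has opposite signs on the two sides of the ray. Thus \eqref{signs} equals $-1$ on one half of the sector. By Hecke's theorem, that half contains admissible $\varpi$ with arbitrarily large norm.
\end{proof}

\section{Concluding Remarks}\label{secend}

Our proof of \eqref{conj} leaves partitions behind at its first step, and it uses the equality of the class numbers for $N=2$ and $N=10$. It therefore does not answer the following question:

\emph{Can the non-Rascoe partitions of $29k+21$, for $29\nmid k$, be sorted into sets of four by an explicit rule?}

Dixit, Kumar and Srivastava also study the number $b_\ell(n)$ of partitions of $n$ into distinct parts in which $\ell$ plus the number of parts is not a part. The lemmas of Sections \ref{secgeo} and \ref{seceval} apply equally to the discriminants $40n+9$, which accompany the second Rogers--Ramanujan identity. We have not worked out an analogue of Theorem \ref{divisor} for $\ell\ge1$, and it would be interesting to know which congruences it would give.

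\end{document}
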